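\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\X}{\mathcal X}\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cU}{\mathcal U}
\newcommand{\M}{\mathfrak M}\newcommand{\N}{\mathfrak N}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ur}{ur}

\title[Functions on components of the Emerton--Gee stack]{Functions on Components of the Emerton--Gee Stack: the Optimal Genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

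\begin{document}

\begin{abstract}
Let $K/\Q_p$ be a finite extension with ramification index $e$ and residue field $k$, and let $\X(\sigma)$ be the component of the reduced Emerton--Gee stack attached to a Serre weight $\sigma$ of $\GL_n(k)$. We prove that $\cO(\X(\sigma))\cong\F[x_1,\dots,x_{n-1},x_n^{\pm1}]$ whenever $\sigma$ is $\max\{e,e(n-1)-1\}$-deep, and that this depth is optimal. For less generic $\sigma$ the ring can consist of functions of the determinant alone, and it can fail to be Noetherian. We compute it for all non-Steinberg weights when $n=2$, when $e\ge p$, and for $\GL_3(\Q_p)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We determine how deep a Serre weight must be for the functions on its component of the Emerton--Gee stack to form the expected polynomial ring. Let $p$ be any prime, and let $K/\Q_p$ be a finite extension with ramification index $e$ and residue field $k$ of cardinality $q=p^f$. Let $n\ge2$ and let $\F$ be a large finite field of characteristic $p$. The reduced substack of the Emerton--Gee stack $\X_n$ \cite{EG} has one irreducible component $\X(\sigma)$ over $\F$ for each Serre weight $\sigma$ of $\GL_n(k)$. We use the labeling of \cite[\S7.4]{LLHLM}, and put
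\[\cH=\F[x_1,\dots,x_{n-1},x_n^{\pm1}].\]
Hjelle, Jaburi, Knak, Lee and Wang \cite{HJKLW} proved that $\cO(\X(\sigma))\cong\cH$ if $K$ is unramified and $\sigma$ is $(3n-1)$-deep. We prove the following.

\begin{thm}\label{main}
Put $m=\max\{e,\,e(n-1)-1\}$.
\begin{enumerate}
\item If $\sigma$ is $m$-deep, then $\cO(\X(\sigma))\cong\cH$.
\item If $(m-1)$-deep Serre weights exist at all, then one of them has $\cO(\X(\sigma))\cong\F[x_n^{\pm1}]$.
\end{enumerate}
\end{thm}

For $K$ unramified and $n\ge3$, the optimal depth is therefore $n-2$.

The theorem comes from a finer criterion. Write $\sigma=F(\lambda)$, where $\lambda=(\lambda_j)_{j\in\Z/f}$ with $\lambda_j\in\Z^n$ and $0\le\lambda_{j,a}-\lambda_{j,a+1}\le p-1$. With $\eta=(n-1,\dots,1,0)$, set
\[\mu_j=\lambda_j+\eta+p(e-1)\eta,\qquad H_j=\sum_{s\ge1}p^{-s}(\mu_{j+s,1}-\mu_{j+s,n}).\]
The weight $\sigma$ is \emph{$m$-deep} if all $\mu_{j,a}-\mu_{j,b}$ with $a<b$ have distance more than $m$ from $p\Z$. It is \emph{non-Steinberg} if there is no $a$ with $\lambda_{j,a}-\lambda_{j,a+1}=p-1$ for all $j$. Every $0$-deep weight is non-Steinberg. For $1\le i<n$ consider the condition
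\begin{equation}\tag{$\mathrm G_i$}
\begin{gathered}
\text{there is a $j$ such that }\ p\nmid\mu_{j,a}-\mu_{j,b}+r\\
\text{for all $a\le i<b$ and all integers $1\le r\le H_j$.}
\end{gathered}
\end{equation}
A general point of $\X(\sigma)$ is a successive extension of $n$ characters, with Frobenius parameters $t_1,\dots,t_n$. We regard $x_i$ as the rational function $t_1\cdots t_i$ on $\X(\sigma)$.

\begin{thm}\label{criterion}
Let $\sigma$ be non-Steinberg, and let $\X(\sigma)^\nu$ be the normalization of $\X(\sigma)$. Then
\[\F[x_n^{\pm1}]\subset\cO(\X(\sigma))\subset\cO(\X(\sigma)^\nu)=\cH.\]
If $(\mathrm G_i)$ holds, then $x_i\in\cO(\X(\sigma))$.
\end{thm}

\begin{rmk}\label{one-embedding}
Condition $(\mathrm G_i)$ keeps $\lambda_j$ away from the walls on one side only, and it allows $\lambda_j$ to lie on a wall. It is also needed at only one embedding. For example, $\cO(\X(\sigma))=\cH$ as soon as a single $\lambda_j$ is $e(n-1)$-deep, whatever the other $\lambda_{j'}$ are.
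\end{rmk}

\begin{thm}\label{nongeneric}
\begin{enumerate}
\item Suppose that $n=2$, or $e\ge p$, or $n=3$ and $K=\Q_p$. For every non-Steinberg $\sigma$, the algebra $\cO(\X(\sigma))$ is generated by $x_n^{\pm1}$ and those $x_i$ for which $(\mathrm G_i)$ holds. For $e\ge p$ it is always $\F[x_n^{\pm1}]$.
\item Let $p\ge5$, $K=\Q_{p^2}$, $n=3$, $\lambda_0=(p-1,1,0)$ and $\lambda_1=(p-3,p-3,0)$. Then $\sigma$ is $0$-deep and $\cO(\X(\sigma))$ is not Noetherian.
\end{enumerate}
\end{thm}

We do not claim that $(\mathrm G_i)$ is necessary in general, and we do not treat Steinberg weights.

Apart from \cite{HJKLW}, the closest earlier work is that of Heejong Lee \cite{Lee}. For arbitrary $K$ and non-Steinberg $\sigma$, Lee embeds $\cO(\X(\sigma))$ in $\cH$ by restricting functions to direct sums of characters, and proves surjectivity for sufficiently generic $\sigma$ by means of tame types. We use the same embedding. For $n=2$ and $K$ unramified, the ring was computed for most weights in \cite{GKKSW}. In that setting, with $p>3$, Kansal and Savoie \cite{KS} showed that $\X(\sigma)$ fails to be normal exactly for the twists of $\bigotimes_j\mathrm{Sym}^{p-2}$. These are the weights for which $(\mathrm G_1)$ fails. For $\GL_2(\Q_p)$, the resulting loss of functions is also visible in the map to a chain of projective lines in \cite{DEG}.

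\subsection{Interpretation of results}
By Herzig's Satake isomorphism \cite{Her}, $\cH$ is the Hecke algebra of $\sigma$. The categorical program of \cite{EGH} predicts that it acts on a coherent sheaf whose support contains $\X(\sigma)$. Theorem \ref{criterion} says that, for non-Steinberg $\sigma$, the Hecke operators are always functions on the normalization. They can fail to descend because one Galois representation may be a limit of ordinary representations in two ways, with different limiting eigenvalues.

\subsection{Outline of proof}
We use no local model of $\X(\sigma)$. The argument has three steps.
\begin{enumerate}
\item Section \ref{sec:upper} obtains upper bounds by evaluating functions on an explicit family of rank two. The same family shows that the depth cannot be lowered.
\item The \'etale $\varphi$-module of a general point has a lattice $\M$ of type $\mu$ that is stable under the canonical connection (Appendix \ref{app}). For unramified $K$ this rests on the $\mu_p$-equivariance discovered by Bhatt, Gee and Kisin \cite{BGK}. For ramified $K$ we use crystalline lifts over a tame extension of large degree.
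\item The function $x_i$ is a trace of Frobenius on $\bigwedge^i\M$, but $\M$ extends in families only over a proper cover of $\X(\sigma)$. In Section \ref{sec:extend} we approximate $\M$ on $\X(\sigma)$ itself by iterating the operator $\psi$, as in Colmez's construction of $D^\natural$ \cite{Col}. The error is at most $H_j$. Under $(\mathrm G_i)$ it disappears in a suitable exterior product, and we take the trace there.
\end{enumerate}
Section \ref{sec:proofs} assembles the theorems.

\subsection{Notation}
Fix a uniformizer $\pi$ of $K$ and a compatible system $u=\pi^\flat\in\mathbb C^\flat$ of $p$-power roots of $\pi$. Let $K_\infty$ be the field they generate over $K$, and put $G_\infty=G_{K_\infty}$. Number the embeddings $\iota_j:k\to\F$ so that $\iota_{j+1}^p=\iota_j$. Put $\omega_j(\gamma)=\iota_j(\gamma(\pi^{1/(q-1)})/\pi^{1/(q-1)})$ for $\gamma\in G_K$. The unramified character $\ur_t$ sends geometric Frobenius to $t$. The cyclotomic character has Hodge--Tate weight $1$.

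Let $B=TU\subset\GL_n$ be the upper triangular Borel subgroup. For $\nu\in\Z^n$, $u^\nu$ is the corresponding diagonal matrix. We write $v$ for the $u$-adic valuation, with $v(u)=1$. On matrices and tuples it is the minimum over the entries.

A \emph{point} takes values in a finite extension of $\F$. The theorems are insensitive to finite extensions of $\F$, and we enlarge $\F$ freely.

\section{Irreducible components of the Emerton--Gee stack}

\subsection{\'Etale $\varphi$-modules}
Let $A$ be an $\F$-algebra of finite type. An \'etale $\varphi$-module $M$ over $A$ consists of finite projective $A((u))$-modules $M_j$, $j\in\Z/f$, and maps $\varphi:M_{j-1}\to M_j$. These are semilinear for the $A$-linear substitution $u\mapsto u^p$, and their linearizations are isomorphisms. Given bases, $\Phi_j$ denotes the matrix of $\varphi:M_{j-1}\to M_j$. Over a finite field, such modules are covariantly equivalent to representations of $G_\infty$.

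By \cite[Propositions 2.7.8 and 3.7.2]{EG}, an $A$-point of $\X_n$ is the same as a rank $n$ projective \'etale $\varphi$-module over $(\cO_{\mathbb C^\flat}\widehat\otimes A)[1/u]$ with a commuting continuous semilinear action of $G_K$. Its restriction to $G_\infty$ descends functorially to an \'etale $\varphi$-module over $A$.

We have $M_j=\bigoplus_{r=0}^{p-1}u^r\varphi(M_{j-1})$. Define $\nabla:M_j\to M_j$ and $\psi:M_j\to M_{j-1}$ by
\[\nabla\Big(\sum_r u^r\varphi(y_r)\Big)=\sum_r r\,u^r\varphi(y_r),\qquad\psi\Big(\sum_r u^r\varphi(y_r)\Big)=y_{p-1}.\]
Then $\nabla$ is the unique derivation over $u\frac d{du}$ that kills $\varphi(M_{j-1})$. Since $\nabla^p=\nabla$, any $\nabla$-stable subgroup is the direct sum of its eigenspaces.

\begin{defn}
Let $M$ be an \'etale $\varphi$-module over $\F$. A \emph{triangular basis of type $\mu$ and parameter $t\in T(\F)$} is a choice of bases of the $M_j$ for which
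\[\Phi_j=b_ju^{-\mu_j},\qquad b_j\in B(\F[[u]]),\qquad t_a=\prod_jb_{j,aa}(0).\]
\end{defn}

In rank one, type $(\nu_j)$ and parameter $t$ correspond to the character $\ur_t\prod_j\omega_j^{\nu_j}$. Rescaling the basis vectors by units replaces the $b_{j,aa}$ by any other units with the same $t_a$.

Semisimple representations of $G_K$ over $\F$ are tame, and $G_\infty$ surjects onto the tame quotient. Hence $\rho|_{G_\infty}$ determines $\rho^{\mathrm{ss}}$.

\begin{lemma}\label{cohomology}
Let $\chi:G_K\to\F^\times$ satisfy $\chi^{q-1}\ne1$. Then $H^0(G_K,\chi)=H^2(G_K,\chi)=0$, and $H^1(G_K,\chi)$ has dimension $ef$ and injects into $H^1(G_\infty,\chi)$.
\end{lemma}
\begin{proof}
The dimensions follow from local duality and the Euler characteristic formula. Let $L=K_\infty(\mu_{p^\infty})$. The group $\mathrm{Gal}(L/K)$ embeds in $\Z_p\rtimes\Z_p^\times$, so its characters over $\F$ have order dividing $p-1$. Thus $\chi|_{G_L}\ne1$, and restriction to $G_L\subset G_\infty$ is injective by inflation--restriction.
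\end{proof}

\subsection{Extending the Galois action}
Call a tuple of integers $h=(h_j)$ \emph{restricted} if $p(e-1)<h_j\le pe$ for all $j$ and some $h_j<pe$. For non-Steinberg $\sigma$, each tuple $(\mu_{j,a}-\mu_{j,a+1})_j$ is restricted. Put $e^*=pe/(p-1)$. For $\gamma\in G_K$ we have $\gamma(u)=\zeta_\gamma u$ with $v(\zeta_\gamma-1)\ge e^*$. The next lemma is a variant of the canonical Galois actions of \cite{CL} and \cite[\S4.5]{EG}.

\begin{lemma}\label{action}
Let $h$ be restricted. Suppose that $\Phi_j\in\GL_2(A((u)))$ satisfy
\[v(\Phi_j)+v(\Phi_j^{-1})\ge-h_j,\qquad v(\Phi_j\gamma(\Phi_j)^{-1}-1)\ge e^*\quad(\gamma\in G_K).\]
Then the \'etale $\varphi$-module they define comes from an $A$-point of $\X_2$. If the $\Phi_j$ are upper triangular, so is the action of $G_K$.
\end{lemma}
\begin{proof}
A $\gamma$-semilinear operator with matrices $C_j$ commutes with $\varphi$ if and only if $C$ is fixed by the affine map $\Theta(C)_j=\Phi_j\varphi(C_{j-1})\gamma(\Phi_j)^{-1}$. If $v(X)\ge e^*+d$ with $d\ge0$, then
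\[v\big(\Phi_j\varphi(X)\gamma(\Phi_j)^{-1}\big)\ge pe^*+pd-h_j=e^*+pd+(pe-h_j).\]
So $\Theta$ preserves the ball $v(C-1)\ge e^*$, and $\Theta^f$ raises the valuation of differences by at least $1$ there. Let $C_\gamma$ be the unique fixed point in the ball. Uniqueness gives the cocycle relation, and gives $C_\gamma=1$ for $\gamma\in G_\infty$. Finally $C_\gamma=\lim_r\Theta^r(1)$ uniformly in $\gamma$, which gives continuity and the last assertion.
\end{proof}

\subsection{Ordinary points}
From now on $\sigma$ is non-Steinberg. Put $\chi_a(t)=\ur_t\prod_j\omega_j^{\mu_{j,a}}$. On inertia this is $\prod_j\omega_j^{\lambda_{j,a}}$ times the $(n-a)$-th power of the cyclotomic character. Let $T^\circ\subset T$ be the open set where the $t_a^{q-1}$ are pairwise distinct. We call $\rho$ \emph{ordinary with parameter $t\in T^\circ$} if it is conjugate to a $B$-valued representation with diagonal $\chi_1(t_1),\dots,\chi_n(t_n)$. Lemma \ref{cohomology} applies to the ratios of these characters, over $K$ and over any finite totally ramified extension of $K$.

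By \cite[Theorems 5.5.12 and 6.5.1]{EG}, there are a dense open $\cU\subset\X(\sigma)$ and a dominant morphism $t:\cU\to T^\circ$ such that each point $\rho$ of $\cU$ is ordinary with parameter $t(\rho)$. We shrink $\cU$ so that it is normal. The function $x_n$ is a unit on $\X(\sigma)$, since it is pulled back by the determinant from a component $[\Gm/\Gm]$ of $\X_{1,\mathrm{red}}$.

The relevant groups $H^2$ vanish over $T^\circ$. The universal extensions of \cite[\S5.4]{EG} therefore give a tower of vector bundles $V\to T^\circ$ and a map $V\to\X_n$, such that the fiber $V_t$ parametrizes all ordinary representations with parameter $t$. The image of $V$ is irreducible and contains the points of $\cU$. Hence \emph{every ordinary representation lies in $\X(\sigma)$}.

The following is proved in Appendix \ref{app}.

\begin{prop}\label{triangular}
The \'etale $\varphi$-module of an ordinary representation with parameter $t$ has a triangular basis of type $\mu$ and parameter $t$, after a finite extension of $\F$.
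\end{prop}

\section{Upper bounds on global sections}\label{sec:upper}

\subsection{Restriction to the torus}
A \emph{test family} is a normal irreducible variety $S$ with a morphism $S\to\X_n$ and a rational map $t:S\dashrightarrow T^\circ$, such that every point $s$ in some dense open set is ordinary with parameter $t(s)$. Such an $S$ maps to $\X(\sigma)$.

\begin{lemma}\label{torus}
For $F\in\cO(\X(\sigma)^\nu)$ there is a unique $F_T\in\cO(T)$ with $F=F_T\circ t$ on $\cU$. For every test family $S$, the function $F_T\circ t$ is regular on $S$. If $F\in\cO(\X(\sigma))$, it is the pullback of $F$.
\end{lemma}
\begin{proof}
Let $\rho$ be a point of $\cU$. Conjugation by a cocharacter gives a map $\A^1\to\X(\sigma)$ sending $\Gm$ to $\rho$ and $0$ to $\rho^{\mathrm{ss}}$, and this map lifts to $\X(\sigma)^\nu$. So $F(\rho)$ is one of the finitely many values of $F$ above $\rho^{\mathrm{ss}}$.

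Since $V$ is normal, $V\to\X(\sigma)$ also lifts to $\X(\sigma)^\nu$. For general $t$, the function $F$ takes finitely many values on a dense open subset of $V_t$, so it is constant on $V_t$. Thus $F|_V$ is pulled back from its restriction $F_T\in\cO(T^\circ)$ to the zero section. In particular, every ordinary $\rho$ with parameter $t$ has a preimage in $\X(\sigma)^\nu$ at which $F$ takes the value $F_T(t)$.

Let $S$ be a test family. The image of $S\times_{\X(\sigma)}\X(\sigma)^\nu$ in $S\times\A^1$ under $F$ is finite over $S$, and it contains the graph of $F_T\circ t$ over a dense open set. So $F_T\circ t$ is integral over $\cO_S$, hence regular. If $F\in\cO(\X(\sigma))$, it agrees with the pullback of $F$ by density. The test family $t\mapsto\bigoplus_a\chi_a(t_a)$ over $T$ shows that $F_T\in\cO(T)$.
\end{proof}

We identify $F$ with $F_T$. The subring $\cH\subset\cO(T)$ is spanned by the monomials $t^\nu$ with $\nu_1\ge\dots\ge\nu_n$.

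\subsection{Auxiliary families of rank two}
Fix $a<b$. There is a unique restricted tuple $h=h^{ab}$ with $\chi_a(1)/\chi_b(1)=\prod_j\omega_j^{h_j}$. Choose integers $c_j$ with $0\le c_j\le h_j$ and $c_j\equiv h_j\pmod p$, for instance $c_j=h_j$. Over $\GL_2^f\times\A^1$, with coordinates $(g_j)_j$ and $s$, put
\begin{equation}\label{family}
\Phi_j=g_j\begin{pmatrix}u^{c_j}&0\\ s&u^{h_j-c_j}\end{pmatrix}.
\end{equation}
Then $v(\Phi_j)\ge0$ and $v(\Phi_j^{-1})\ge-h_j$. With $\zeta=\zeta_\gamma$,
\[g_j^{-1}\Phi_j\gamma(\Phi_j)^{-1}g_j=\begin{pmatrix}\zeta^{-c_j}&0\\ s(\zeta u)^{-c_j}(1-\zeta^{c_j-h_j})&\zeta^{c_j-h_j}\end{pmatrix}.\]
As $p\mid h_j-c_j$, the lower left entry has valuation at least $pe^*-pe=e^*$. Lemma \ref{action} therefore gives a family of Galois representations. Twisting it by $\chi_a(1)$ and adding $\bigoplus_{l\ne a,b}\chi_l(t_l)$, we obtain a map
\[S=\GL_2^f\times\A^1\times\Gm^{n-2}\longrightarrow\X_n.\]
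Put $\tau=\tr(\Phi_f(0)\cdots\Phi_1(0))$ and $\delta=\prod_j\det g_j$.

\begin{lemma}\label{test}
The map $(\tau,\delta):\GL_2^f\times\A^1\to\A^1\times\Gm$ is surjective, and $S$ is a test family with $t_a=\tau$ and $t_b=\delta/\tau$.
\end{lemma}
\begin{proof}
For $s=1$ each $\Phi_j(0)$ has rank one. Choose $g_1,\dots,g_{f-1}$ so that $\Phi_f(0)\cdots\Phi_1(0)=g_fP$ with $P$ of rank one. The map $g\mapsto(\tr(gP),\det g)$ is surjective, which proves the first claim.

At a point with $\tau\ne0$, the operator $\tau^{-1}\varphi^f$ has a nonzero fixed vector modulo $u$, which lifts by iteration to a fixed vector. This gives a submodule of type $0$ and parameter $\tau$. By the determinant, the quotient has type $-h$ and parameter $\delta/\tau$. So, on $G_\infty$, the twisted representation of rank two is an extension of $\chi_b(\delta/\tau)$ by $\chi_a(\tau)$. If $t\in T^\circ$ the same holds on $G_K$, since a nonsplit extension in the opposite order would remain nonsplit by Lemma \ref{cohomology}.
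\end{proof}

\begin{prop}\label{upper}
We have $\cO(\X(\sigma)^\nu)\subset\cH$.
\end{prop}
\begin{proof}
Write $F\in\cO(\X(\sigma)^\nu)$ as $G(t_a,t_at_b)$, where $G$ is a Laurent polynomial whose coefficients involve the other $t_l$. By Lemma \ref{torus}, $G(\tau,\delta)$ is regular on $S$. By the surjectivity in Lemma \ref{test}, $G$ contains no negative power of its first variable. So every monomial $t^\nu$ of $F$ has $\nu_a\ge\nu_b$.
\end{proof}

\subsection{A smaller upper bound}
Call a restricted tuple $h$ \emph{resonant} if $(\mathrm G_1)$ fails for the rank two type $(h_j,0)_j$.

\begin{prop}\label{collapse}
Suppose that $\chi_a(1)=\chi_b(1)$, or that $h^{ab}$ is resonant. Then no element of $\cO(\X(\sigma))\subset\cH$ involves any of $x_a,\dots,x_{b-1}$.
\end{prop}
\begin{proof}
Write $F\in\cO(\X(\sigma))$ as $G(t_a,t_at_b)$ as before. We must show that $G$ is independent of its first variable. Since $G$ is a polynomial in that variable, it suffices to prove one of the identities
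\begin{equation}\label{identities}
G(t_a,t_at_b)=G(t_b,t_at_b)\qquad\text{or}\qquad G(t_a,t_at_b)=G(0,t_at_b).
\end{equation}
If $\chi_a(1)=\chi_b(1)$, the first holds because exchanging $t_a$ and $t_b$ does not change $\bigoplus_l\chi_l(t_l)$.

Suppose $h=h^{ab}$ is resonant. Put $H'_j=\sum_{s\ge1}p^{-s}h_{j+s}$, and let $r_j\in[1,p]$ be congruent to $-h_j$ modulo $p$. Resonance says that $r_j\le H'_j$ for all $j$. Starting from $l_j=r_j$, iterate the monotone map
\[(l_j)_j\longmapsto\big(\max\{r_j,\ pl_{j-1}-h_j\}\big)_j.\]
The iterates increase, and they are bounded by $(H'_j)_j$ because $pH'_{j-1}-h_j=H'_j$. So they reach a fixed tuple $(l_j)$ of positive integers. Put
\[c_j=pl_{j-1}-l_j=\min\{pl_{j-1}-r_j,\ h_j\}.\]
Then $0\le c_j\le h_j$, $c_j\equiv h_j\pmod p$, $\sum_jc_j>0$ and $\prod_j\omega_j^{c_j}=1$.

In \eqref{family} take these $c_j$, with $s=0$ and diagonal $g_j$ whose product is $\mathrm{diag}(t_a,t_b)$. This point of $S$ has semisimplification $\bigoplus_l\chi_l(t_l)$, so $F$ takes the value $G(t_a,t_at_b)$ there. By Lemma \ref{torus} the value is also $G(\tau,t_at_b)$. Here $\tau=t_b$ if $c_j=h_j$ for all $j$, and $\tau=0$ otherwise. This gives one of the identities \eqref{identities}.
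\end{proof}

\section{Extendability of functions}\label{sec:extend}

In this section $\mu$ is any tuple with $\mu_{j,1}>\dots>\mu_{j,n}$ for all $j$, and $1\le i<n$. We put $h_j=\mu_{j,1}-\mu_{j,n}$ and
\[\varphi_i=u^{\mu_{j,1}+\dots+\mu_{j,i}}\textstyle\bigwedge^i\varphi:\ \bigwedge^iM_{j-1}\to\bigwedge^iM_j.\]
A \emph{lattice} in a projective $R((u))$-module is a finite projective $R[[u]]$-submodule that spans it. If $\Lambda\subset M_j$ is an $A[[u]]$-submodule and $R$ is an $A$-algebra, $\Lambda_R$ denotes the $R[[u]]$-span of the image of $\Lambda$ in $M_{j,R}=M_j\otimes_{A((u))}R((u))$.

\begin{thm}\label{descent}
Let $A$ be reduced of finite type over $\F$, and let $M$ be an \'etale $\varphi$-module of rank $n$ over $A$. Let $S^\circ\subset S=\Spec A$ be a dense open set with a morphism $t:S^\circ\to T$. Suppose that at each point $s$ of $S^\circ$ the module $M$ has, after a finite extension of scalars, a triangular basis of type $\mu$ and parameter $t(s)$. Put $x_i=t_1\cdots t_i$.
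\begin{enumerate}
\item The function $x_i$ is integral over $A$.
\item If $(\mathrm G_i)$ holds at $j$, then $x_i\in A$. More precisely, Zariski locally on $S$ there is a free $\varphi_i^f$-stable lattice $\cL\subset\bigwedge^iM_{j-1}$ such that $\varphi_i^f$ has characteristic polynomial $X^{\binom ni-1}(X-x_i)$ on $\cL/u\cL$.
\end{enumerate}
\end{thm}

Condition $(\mathrm G_i)$ enters through the following lemma.

\begin{lemma}\label{exchange}
Let $y_1,\dots,y_n$ be a basis of a free $R((u))$-module, let $\nu\in\Z^n$, and let $d\ge0$ be an integer. Give the monomial $u^ly_c$ the weight $w(u^ly_c)=pl-\nu_c$, and let $L^r$ be the lattice spanned by the monomials of weight at least $r$. If $p\nmid\nu_a-\nu_b+r$ for all $a\le i<b$ and $1\le r\le d$, then
\[L^{-\nu_1-d}\wedge\dots\wedge L^{-\nu_i-d}=L^{-\nu_1}\wedge\dots\wedge L^{-\nu_i}.\]
\end{lemma}
\begin{proof}
Call an integer \emph{forbidden} if it is congruent modulo $p$ to $-\nu_b$ for some $b>i$. For $a\le i$, call a monomial $z$ \emph{$a$-admissible} if the interval $[w(z),-\nu_a)$, which may be empty, contains no forbidden integer. By hypothesis the monomials of $L^{-\nu_a-d}$ are $a$-admissible. So it suffices to show that a nonzero product $z_1\wedge\dots\wedge z_i$, with each $z_a$ an $a$-admissible monomial, lies in the right-hand side.

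This is clear if $w(z_a)\ge-\nu_a$ for all $a$. Otherwise take $a$ with $w(z_a)<-\nu_a$ and write $z_a=u^ly_c$. Since $w(z_a)$ is not forbidden, $c\le i$. Also $c\ne a$, for otherwise $[w(z_a),-\nu_a)$ would contain a full set of residues modulo $p$. Replace $(z_a,z_c)$ by $(u^lz_c,y_c)$. This changes the product only by a sign. The monomial $y_c$ is $c$-admissible, and $u^lz_c$ is $a$-admissible because
\[[w(u^lz_c),-\nu_a)\subset\big(pl+[w(z_c),-\nu_c)\big)\cup[w(z_a),-\nu_a).\]
Before the replacement we had $z_a\ne y_a$, and $z_c\ne y_c$ because the product is nonzero. So the number of indices $c'$ with $z_{c'}=y_{c'}$ has increased, and the process terminates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
\emph{Step 1: a proper cover.} Consider tuples of lattices $\M_l\subset M_{l,R}$ with
\begin{equation}\label{height}
u^{-\mu_{l,n}}\M_l\subset\varphi^*\M_{l-1}\subset u^{-\mu_{l,1}}\M_l\qquad(l\in\Z/f),
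\end{equation}
where $\varphi^*\M_{l-1}$ is the span of $\varphi(\M_{l-1})$. Lattices of bounded height in an \'etale $\varphi$-module are represented by a proper algebraic space over the base \cite{PR}, \cite[Theorem 5.4.11]{EGim}. After a twist of rank one, \eqref{height} defines a closed subspace of such a space. Each of the given triangular bases spans a point of it; call these points \emph{good}. Let $Y$ be the reduced closure of the good points. Then $Y\to S$ is proper and surjective, so $A'=\Gamma(Y,\cO_Y)$ is finite over $A$ and contains $A$.

At a good point, let $y_1,\dots,y_n$ be the given basis of $\M_{j-1}$. Then
\begin{equation}\label{adapted}
\text{the vectors $u^{\mu_{j,c}}\varphi(y_c)$ form a basis of $\M_j$.}
\end{equation}
They are eigenvectors of $\nabla$ with eigenvalues $\mu_{j,c}$. Moreover $\varphi_i$ preserves $\N=\bigwedge^i\M$, and modulo $u$ it kills every standard basis vector except $y_1\wedge\dots\wedge y_i$. By triangularity, $\varphi_i^f$ has characteristic polynomial $X^{\binom ni-1}(X-x_i)$ on $\N_{j-1}/u$.

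Since $Y$ is reduced and the good points are dense, the universal $\M$ over $Y$ is $\nabla$-stable and $\N$ is $\varphi_i$-stable. The trace of $\varphi_i^f$ on $\N_{j-1}/u$ is an element of $A'$ that agrees with $x_i$ at good points. Any monic equation for it over $A$ is also satisfied by $x_i$. This proves (1).

\emph{Step 2: a chain of lattices over $Y$.} Now fix $j$ as in $(\mathrm G_i)$, and put $\nu=\mu_j$ and $d=\lfloor H_j\rfloor$. The eigenspaces of $\nabla$ on $\M_j/u$ are vector bundles on $Y$, of the same ranks as at good points. So on small affine \'etale charts $\Spec R\to Y$, the lattice $\M_j$ has a basis of eigenvectors $z_c$ with eigenvalues $\nu_c$. Then $u^{-\nu_c}z_c$ is killed by $\nabla$, so it equals $\varphi(y_c)$ for some $y_c$. The $y_c$ form a basis of $M_{j-1,R}$, because $u\mapsto u^p$ is faithfully flat. Thus \eqref{adapted} holds over $R$. Since $\psi$ maps $u^lR[[u]]\varphi(y_c)$ onto $u^{\lfloor l/p\rfloor}R[[u]]y_c$, we obtain, in the notation of Lemma \ref{exchange},
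\begin{equation}\label{chain}
\psi(u^{r+p-1}\M_j)=L^r\qquad(r\in\Z).
\end{equation}

\emph{Step 3: an approximation over $A$.} Let $\Lambda\subset M_l$ be a finitely generated $A[[u]]$-submodule. Then $\psi(\Lambda)$ is generated by the $\psi(u^ry)$, where $0\le r<p$ and $y$ runs over generators of $\Lambda$. So it is finitely generated, and $\psi(\Lambda)_R=\psi(\Lambda_R)$.

Say that $\Lambda$ has \emph{error at most $D$} if $u^D\M_l\subset\Lambda_R\subset\M_l$ for all $R$-points of $Y$. In that case \eqref{height} gives
\[u^{D+h_l}\varphi^*\M_{l-1}\subset u^{-\mu_{l,n}}\Lambda_R\subset\varphi^*\M_{l-1}.\]
Hence $\psi(u^{-\mu_{l,n}}\Lambda)\subset M_{l-1}$ has error at most $\lfloor(D+h_l)/p\rfloor$.

As $Y$ is quasi-compact, some finitely generated submodule of $M_j$ has finite error $D$. After applying this operation $Nf$ times, the error is at most the integer part of $p^{-Nf}D+H_j$. Taking $N$ large, we obtain $\Lambda\subset M_j$ of error at most $d$. For $a\le i$ define
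\[\Lambda_a=\psi(u^{p-1-\nu_a-d}\Lambda),\qquad\cL=\Lambda_1\wedge\dots\wedge\Lambda_i\subset W:=\textstyle\bigwedge^iM_{j-1}.\]
By \eqref{chain}, $L^{-\nu_a}\subset\Lambda_{a,R}\subset L^{-\nu_a-d}$. Lemma \ref{exchange} now gives
\begin{equation}\label{exact}
\cL_R=L^{-\nu_1}\wedge\dots\wedge L^{-\nu_i}
\end{equation}
for every $R$-point of $Y$ with a basis as in \eqref{adapted}. In particular $\cL_R$ is a free lattice, since it is spanned by monomials.

\emph{Step 4: $\cL$ is locally a free lattice.} Let $s\in S$ be a closed point. Choose $\binom ni$ elements $\ell_r\in\cL$ that give a basis of $\cL_{\kappa(s)}$. The locus in $Y$ where they do not give a basis of $\cL_R/u$ is closed and misses the fiber over $s$. By properness we may shrink $S$ so that this locus is empty; we replace $A$, $A'$ and $\cL$ accordingly.

The coordinates of an element of $W$ with respect to the $\ell_r$ on the charts of $Y$ glue to elements of $A'((u))$. So the $\ell_r$ generate $W\otimes A'((u))$. The extension $A((u))\subset A'((u))$ is finite, hence surjective on spectra. Therefore the $\ell_r$ generate $W$, and they form a basis of it. The coordinates of an element of $\cL$ lie in $A((u))\cap A'[[u]]=A[[u]]$. Thus $\cL$ is free on the $\ell_r$.

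\emph{Step 5: the trace.} Apply \eqref{exact} at a good point, with residue field $R$. If $c_1<\dots<c_i$, then $c_a\ge a$ and so $y_{c_a}\in L^{-\nu_a}$. Also $\varphi(L^r)\subset u^r\M_j$. Hence
\[\N_{j-1}\subset\cL_R,\qquad\varphi_i(\cL_R)\subset\N_j,\qquad\varphi_i^f(\cL_R)\subset\N_{j-1}.\]
So $\cL_R$ is $\varphi_i^f$-stable. The endomorphisms of $\cL_R/u$ and $\N_{j-1}/u$ induced by $\varphi_i^f$ are the two composites of a pair of linear maps between these spaces, so they have the same characteristic polynomial. Since $A$ is reduced and $S^\circ$ is dense, both the stability and the formula for the characteristic polynomial hold over $A$.
\end{proof}

\section{Optimal depth and non-generic components}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\Spec A\to\X(\sigma)$ be a smooth chart. Then $A$ is reduced and the preimage of $\cU$ is dense. By Proposition \ref{triangular}, Theorem \ref{descent} applies. So the rational function $x_i$ is regular on $\X(\sigma)^\nu$, and it is regular on $\X(\sigma)$ if $(\mathrm G_i)$ holds. We have seen that $x_n$ is a unit. Proposition \ref{upper} gives the remaining inclusion.
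\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) As $m\ge e$, an $m$-deep weight has $\mu_{j,a}-\mu_{j,a+1}\le pe-e-1<e(p-1)$. Hence $H_j<e(n-1)\le m+1$, and every $(\mathrm G_i)$ holds.

(2) An $(m-1)$-deep weight gives $n$ residues modulo $p$ at mutual distance at least $m$, so $p\ge nm$. Choose $\lambda_j$ independent of $j$, with $\mu_{j,a}-\mu_{j,a+1}=pe-r_a$, where $r_1=e$ if $n=2$, and
\[(r_1,\dots,r_{n-1})=(2m,\,m,\dots,m,\,p-(n-2)m)\quad\text{if }n\ge3.\]
All $r_a$ lie in $[1,p-1]$. The residues of $\mu_{j,a}-\mu_{j,1}$ are $0,m,\dots,(n-1)m$ in some order, so $\sigma$ is $(m-1)$-deep. Moreover $\mu_{j,1}-\mu_{j,n}=m(p-1)$. Since $\prod_j\omega_j$ has order $p-1$, we get $\chi_1(1)=\chi_n(1)$. Proposition \ref{collapse} gives $\cO(\X(\sigma))=\F[x_n^{\pm1}]$.
\end{proof}

For Remark \ref{one-embedding}, suppose that $\lambda_j$ is $e(n-1)$-deep. Then $p\ge n(e(n-1)+1)$, so $H_j\le e(n-1)p/(p-1)<e(n-1)+1$. Hence every $(\mathrm G_i)$ holds at $j$.

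\begin{proof}[Proof of Theorem \ref{nongeneric}(1)]
Suppose $(\mathrm G_i)$ fails. It suffices to find $a\le i<b$ to which Proposition \ref{collapse} applies.

If $n=2$, then $h^{12}$ is resonant by definition. If $e\ge p$, every restricted tuple satisfies $\sum_{s\ge1}p^{-s}h_{j+s}>p$, so it is resonant; likewise $H_j>p$, so every $(\mathrm G_i)$ fails.

Let $n=3$ and $K=\Q_p$, and drop the index $j$. Then $H=(\mu_1-\mu_3)/(p-1)\le2$. If $H=2$, then $\chi_1(1)=\chi_3(1)$. Otherwise the failure of $(\mathrm G_i)$ gives $a\le i<b$ with $\mu_a-\mu_b\equiv-1\pmod p$. Then $\mu_a-\mu_b=p-1$ and $\chi_a(1)=\chi_b(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nongeneric}(2)]
Here $\mu_0=(p+1,2,0)$ and $\mu_1=(p-1,p-2,0)$, so $\sigma$ is $0$-deep. We claim that, for some $N$,
\begin{equation}\label{sandwich}
x_2^N\cH\subset\cO(\X(\sigma))\subset\F[x_3^{\pm1}]+x_2\cH.
\end{equation}
Granting this, suppose that $\cO(\X(\sigma))$ is Noetherian. Then $\cH\cong x_2^N\cH$ is a finite module over it. So $\cH/x_2=\F[x_1,x_3^{\pm1}]$ is finite over $\F[x_3^{\pm1}]$, which is false.

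For the second inclusion, use \eqref{family} with $(a,b)=(2,3)$, $c=h=(2,p-2)$, $s=0$, and $g_0,g_1$ antidiagonal. Then $\tau=0$. The twisted module of rank two is a sum of two modules of rank one, of types $(2,0)$ and $(0,p-2)$. Their parameters $t',t''$ are arbitrary, and $\delta=t't''$. Since $(\omega_0\omega_1)^{p-1}=1$, the first summand is $\chi_1(t')$. So a function $F(x_1,x_2,x_3)$ on $\X(\sigma)$ takes the value $F(t_1,0,t_1t't'')$ at
\[\chi_1(t_1)\oplus\chi_1(t')\oplus\ur_{t''}\omega_1^{p-2}.\]
This representation is symmetric in $t_1$ and $t'$. Hence $F(x_1,0,x_3)$ is independent of $x_1$.

For the first inclusion, note that $H_0=(p^2+1)/(p^2-1)<2$, so $(\mathrm G_2)$ holds at $j=0$. Cover $\X(\sigma)$ by finitely many smooth charts $\Spec A$ carrying a free lattice $\cL$ as in Theorem \ref{descent}(2). Over $A[1/x_2]$, the operator $\theta=x_2^{-1}\varphi_2^f$ has characteristic polynomial $X^2(X-1)$ on $\cL/u$. Locally, lift a generator of the $1$-eigenspace to $\ell_0\in\cL$, and put $\ell=\lim_r\theta^r\ell_0$. Then $\ell$ spans a direct summand of $\cL$, and it generates a $\varphi$-submodule of rank one of $\bigwedge^2M\cong M^\vee\otimes\det M$. Its annihilator $M'\subset M$ is an \'etale $\varphi$-module of rank two.

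At a good point the fixed vectors of $\theta$ in $\cL$ inject into $\cL/u$, so they form a line. This line lies in the span of $y_1\wedge y_2$, which also contains a nonzero fixed vector. So $M'$ has there a triangular basis of type $(\mu_{j,1},\mu_{j,2})_j$ and parameter $(t_1,t_2)$. The differences for this type are $(p-1,1)$, so its numbers $H_j$ are less than $1$. Theorem \ref{descent}, applied to $M'$, gives $x_1\in A[1/x_2]$. As $x_1$ is integral over $A$, we get $x_2^NA[x_1]\subset A$ for some $N$. This proves \eqref{sandwich}.
\end{proof}

\appendix
\section{Triangular bases}\label{app}

We prove Proposition \ref{triangular}. Fix an ordinary $\rho:G_K\to B(\F)$ with parameter $t$, and let $M$ be its \'etale $\varphi$-module, with the induced flag. Write $\chi_a=\chi_a(t_a)$.

\subsection{Crystalline lifts}
Let $N$ be prime to $p$, and choose $u'\in\mathbb C^\flat$ with $u'^N=u$. It is a system of $p$-power roots of a uniformizer $\pi'$ of $K'=K(\pi')$, where $\pi'^N=\pi$. The \'etale $\varphi$-module of $\rho|_{G_{K'}}$ is $M\otimes\F((u'))$. Let $\cO$ be the ring of integers of a large finite extension of $\Q_p$, with residue field $\F$.

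We use Kisin's tensor functor from crystalline $\cO$-lattices to Breuil--Kisin modules $\widetilde\M$, in its covariant form \cite{Ki1}, \cite[Theorem 1.2.1]{Ki2}. Each $\widetilde\M_j$ is free over $\cO[[u']]$. Its Frobenius is an isomorphism away from the primes $u'-\kappa(\pi')$, where $\kappa$ runs over the embeddings of $K'$ above $\iota_j$. At such a prime the elementary divisors are $(u'-\kappa(\pi'))^{-w}$, with $w$ running over the $\kappa$-labeled Hodge--Tate weights. The reduction $\M=\widetilde\M\otimes_\cO\F$ is a lattice in the \'etale $\varphi$-module of the residual representation.

\begin{lemma}\label{lift}
Let $\tilde\chi_a$ be crystalline characters of $G_{K'}$ lifting $\chi_a$, with Hodge--Tate weights satisfying $w_{\kappa,a}\ge w_{\kappa,a+1}$ and $w_{\kappa,a}>w_{\kappa,a+2}$. Suppose that each extension of $\chi_{a+1}$ by $\chi_a$ in $\rho|_{G_{K'}}$ lifts to a crystalline extension of $\tilde\chi_{a+1}$ by $\tilde\chi_a$. Put $\mu'_j=\sum_\kappa w_\kappa$, summed over $\kappa$ above $\iota_j$. Then $\rho|_{G_{K'}}$ has a crystalline lift for which, in bases of $\M$ adapted to the flag,
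\[\Phi_j\in u'^{-\mu'_j}B(\F[[u']]).\]
\end{lemma}
\begin{proof}
By Lemma \ref{cohomology}, $H^2(G_{K'},\tilde\chi_a/\tilde\chi_b)=0$ for $a\ne b$. So there is no obstruction to lifting one superdiagonal at a time, and every cocycle for $\chi_a/\chi_b$ lifts. We obtain a lift $\tilde\rho:G_{K'}\to B(\cO)$ of $\rho$ with the given adjacent extensions.

Let $V_{[a,b]}$ be the subquotient of $\tilde\rho[1/p]$ with characters $\tilde\chi_a,\dots,\tilde\chi_b$. We show that it is crystalline by induction on $b-a$. Let $b-a\ge2$, and let $\xi\in H^1(V_{[a,b-1]}\otimes\tilde\chi_b^{-1})$ be its class. The image of $\xi$ in $H^1(V_{[a+1,b-1]}\otimes\tilde\chi_b^{-1})$ lies in $H^1_f$. As $H^1_f$ is right exact on crystalline representations, $\xi$ differs from a class in $H^1_f$ by a class coming from $H^1(\tilde\chi_a/\tilde\chi_b)$. The weights of $\tilde\chi_a/\tilde\chi_b$ are all positive, so this last group equals $H^1_f$ by a dimension count. Thus $\xi\in H^1_f$.

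The representation $\bigwedge^i\tilde\rho\otimes(\tilde\chi_1\cdots\tilde\chi_i)^{-1}$ has nonpositive weights, so its Breuil--Kisin module is $\varphi$-stable. Its trivial subrepresentation gives a $\varphi$-fixed vector with nonzero reduction. A nonzero $\varphi$-fixed vector in a $\varphi$-stable lattice has no component divisible by $u'$. So the reduction spans the saturated line determined by the $i$-th step of the flag.

It follows that every $i\times i$ minor of $\Phi_j$ has $u'$-adic valuation at least $-(\mu'_{j,1}+\dots+\mu'_{j,i})$, with equality for the upper left minor. Hence $\Phi_{j,ii}$ has $u'$-adic valuation $-\mu'_{j,i}$. The minor with rows $1,\dots,i$ and columns $1,\dots,i-1,b$ shows that $\Phi_{j,ib}/\Phi_{j,ii}$ is integral.
\end{proof}

\subsection{The unramified case}
Let $e=1$ and $N=1$. Take $\tilde\chi_a$ of weights $(\mu_{j,a})_j$. The weights decrease strictly, so all lifts of the adjacent extensions are crystalline. Lemma \ref{lift} gives a lattice $\M$ with $\Phi_j\in u^{-\mu_j}B(\F[[u]])$.

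This lattice is $\nabla$-stable. That is the $\mu_p$-equivariance of \cite{BGK}, and we include a short proof. Put $\mathfrak S=W(k)[[u]]$ and $E=u-\pi$. Give $\mathfrak S[\varepsilon]/(\varepsilon^2)$ the Frobenius lift with $\varepsilon\mapsto p\varepsilon$. Then $(p\varepsilon)$ is a $\delta$-ideal. The quotient $\mathfrak S'=\mathfrak S\oplus k[[u]]\varepsilon$, with the ideal $(E)$, is a bounded prism over $\cO_K$. The substitution $\alpha:u\mapsto u(1+\varepsilon)$ is a $\delta$-map $\mathfrak S\to\mathfrak S'$. It is a map of prisms over $\cO_K=W(k)$, because $\alpha(E)=E(1+\varepsilon)$.

By \cite[Theorem 5.6 and \S7]{BS}, $\widetilde\M$ is the value on $\mathfrak S$ of a prismatic $F$-crystal. So there is a $\varphi$-equivariant isomorphism $\alpha^*\widetilde\M\cong\widetilde\M\otimes_{\mathfrak S}\mathfrak S'$ which is the identity modulo $\varepsilon$. It has the form $y\mapsto y+\varepsilon\partial(y)$, where $\partial$ is a derivation of $\widetilde\M/p$ over $u\frac d{du}$. Since $\varphi(\varepsilon)=0$ in $\mathfrak S'$, we get $\partial\varphi=0$. Hence $\partial=\nabla$. So $\widetilde\M/p$ and its quotient $\M$ are $\nabla$-stable.

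Let $\M_{j,\le a}$ be the intersection of $\M_j$ with the $a$-th step of the flag. It is also $\nabla$-stable. Let $\bar y_a$ generate the $a$-th graded piece of $\M_{j-1}$. Then $u^{\mu_{j,a}}\varphi(\bar y_a)$ generates that of $\M_j$, and it lifts to an eigenvector $z_a\in\M_{j,\le a}$ of eigenvalue $\mu_{j,a}$. Write $u^{-\mu_{j,a}}z_a=\varphi(y_a)$, so that $y_a$ lifts $\bar y_a$. The shape of $\Phi_j$ gives $u^{-\mu_{j,a}}\M_{j,\le a}\subset\varphi^*\M_{j-1}$. Hence $y_a\in\M_{j-1,\le a}$. Thus $(y_a)$ and $(z_a)$ are bases of $\M_{j-1}$ and $\M_j$ adapted to the flag. Doing this for every $j$, the vectors $y_a$ form a triangular basis of type $\mu$. Its parameter is $t$, as one sees on the graded pieces.

\subsection{The ramified case}
Let $e\ge2$. Fix matrices $D_j\in T(\F)u^{-\mu_j}$ of parameter $t$. In suitable bases adapted to the flag, $\Phi_j=b_jD_j$ with $b\in U(\F((u)))^f$. A unipotent change of basis $g$ replaces $b$ by
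\[g^{-1}b\,\phi(g),\qquad\text{where}\quad\phi(g)_j=D_j\varphi(g_{j-1})D_j^{-1}.\]
The map $\phi$ acts separately on each entry $x=(g_{j,ac})_j$ with $a<c$. If $v(x)<0$, then $v(\phi x)<v(x)$. Consequently, for any real $r\ge0$,
\begin{equation}\label{expanding}
v(\phi x-x)\ge-r\quad\Longrightarrow\quad v(x)\ge-r\ \text{ and }\ v(\phi x)\ge-r.
\end{equation}
This also holds over $\F((u'))$.

\emph{Step 1: adjacent extensions.} Fix $a$ and put $h_j=\mu_{j,a}-\mu_{j,a+1}$. The group $H^1(G_\infty,\chi_a/\chi_{a+1})$ is the cokernel of $\phi-1$ on the entry $(a,a+1)$. Let $Q$ be the image of $P=\F[[u]]^f$ in it. As $h$ is restricted, $\phi^{-1}(P)=u^eP$. So \eqref{expanding} gives $Q=P/(\phi-1)u^eP$. The map $\phi-1$ is bijective on $u^lP$ for large $l$, hence $\dim Q\ge ef$.

Lemma \ref{action} applies to every extension in $Q$. Indeed, it has matrices $\beta_ju^{-\nu_j}$ with $\beta_j\in\GL_2(\F[[u]])$ upper triangular and $\nu_j=(\mu_{j,a},\mu_{j,a+1})$, and $v(\beta_j\zeta_\gamma^{\nu_j}\gamma(\beta_j)^{-1}-1)\ge e^*$. So $Q$ lies in the image of $H^1(G_K,\chi_a/\chi_{a+1})$, which has dimension $ef$. The two spaces are therefore equal. Thus each adjacent subquotient of $M$ of rank two has a triangular basis.

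\emph{Step 2: the tame extension.} For $\nu\in\Z^n$ write $\nu^{(a)}=\nu_a-\nu_{a+1}$. Choose $s_j\in\Z^n$ with $s_j\equiv\mu_j\pmod p$ and $s_j^{(a)}\ge0$, such that
\[s_{j+1}^{(a)}\ge p\,s_j^{(a)}\quad\text{whenever }\mu_{j+1}^{(a)}=pe.\]
To do so for a given $a$, start at an index $j_0$ with $\mu_{j_0}^{(a)}<pe$, which exists because $\sigma$ is non-Steinberg, and choose $s_{j_0}^{(a)},\dots,s_{j_0+f-1}^{(a)}$ in turn. For $N\equiv1\pmod p$ put
\[d_j=(N\mu_j-s_j)/p,\qquad\mu'_j=d_{j+1}+s_j.\]
We have $\mu_j^{(a)}/p>e-1\ge e/2$. So for $N$ large,
\begin{equation}\label{bounds}
Ne/2\le\mu_j'^{(a)}\le Ne\qquad\text{and}\qquad s_j^{(a)}\le N/n.
\end{equation}
When $\mu_{j+1}^{(a)}=pe$, the upper bound on $\mu_j'^{(a)}$ is exactly our condition on $s$. Fix such an $N$. Rescaling the basis of $M_{j-1}\otimes\F((u'))$ by $u'^{d_j}$, for all $j$, has the effect
\begin{equation}\label{rescale}
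\beta_ju^{-\mu_j}\longmapsto u'^{-\mu'_j}\big(u'^{s_j}\beta_ju'^{-s_j}\big)
\end{equation}
on Frobenius matrices.

\emph{Step 3: the lift.} There are $Ne$ embeddings $\kappa$ of $K'$ above $\iota_j$. Choose $w_\kappa\in\Z^n$ with sum $\mu'_j$ and with all $w_\kappa^{(a)}\in\{0,1\}$. By \eqref{bounds}, for each $a$ at most half of the $w_\kappa^{(a)}$ vanish. Place these zeros at the beginning of an enumeration of the $\kappa$ for odd $a$, and at the end for even $a$. Then $w_{\kappa,a}>w_{\kappa,a+2}$. By \eqref{rescale}, $\chi_a|_{G_{K'}}$ has type $(\mu'_{j,a})_j$, so it has a crystalline lift $\tilde\chi_a$ of weights $w_{\kappa,a}$.

The Breuil--Kisin module of $\tilde\chi_{a+1}/\tilde\chi_a$ has Frobenius coefficients $P_j$ dividing the Eisenstein polynomial of $\pi'$. By Step 1 and \eqref{rescale}, the $a$-th adjacent subquotient, twisted by $\chi_a^{-1}$, has matrices
\[\begin{pmatrix}1&\xi_j\\0&\bar P_j\end{pmatrix},\qquad\xi_j\in\F[[u']].\]
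Lifting $\xi_j$ to $\cO[[u']]$ gives a Breuil--Kisin module of height at most one. Every such module comes from a $p$-divisible group (\cite[Theorem 2.2.7]{Ki1}, and \cite{Kim} for $p=2$), hence from a crystalline lattice. Restriction to $G_{K'_\infty}$ is fully faithful on crystalline representations \cite[Corollary 2.1.14]{Ki1}, so this lattice is an extension of $\tilde\chi_{a+1}/\tilde\chi_a$ by the trivial character. It lifts the given extension, by the injectivity in Lemma \ref{cohomology}.

Lemma \ref{lift} now applies. Undo \eqref{rescale}, use \eqref{bounds}, and rescale by units so that the diagonal is $D_j$. We obtain bases of $M\otimes\F((u'))$ adapted to the flag in which
\[\Phi_j=b'_jD_j,\qquad b'_j\in U(\F((u'))),\qquad v(b'_{ac})\ge-(c-a)/n.\]
The change of basis from the original one is upper triangular with constant diagonal, so we may take it to be unipotent. Thus $gb'=b\,\phi(g)$ for some $g\in U(\F((u')))^f$.

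\emph{Step 4: descent to $K$.} We make $b$ integral one superdiagonal at a time. Let $1\le r<n$, and suppose that $v(b_{ac})\ge0$ whenever $c-a<r$. The entry $(a,c)$ of $gb'=b\,\phi(g)$ reads
\[\phi(g_{ac})-g_{ac}+b_{ac}=b'_{ac}+\sum_{a<l<c}\big(g_{al}b'_{lc}-b_{al}\phi(g_{lc})\big).\]
By \eqref{expanding} and induction on $c-a$, both $g_{ac}$ and $\phi(g_{ac})$ have valuation at least $-(c-a)/n$ when $c-a<r$. For $c-a=r$, the left-hand side therefore has valuation greater than $-1$.

Let $\mathrm{pr}:\F((u'))\to\F((u))$ delete the non-integral powers of $u$. It commutes with $\phi$, because $p\nmid N$. So $\phi(\mathrm{pr}\,g_{ac})-\mathrm{pr}\,g_{ac}+b_{ac}$ is defined over $\F((u))$ and has valuation greater than $-1$. It is therefore integral. Change basis by the unipotent matrix whose only off-diagonal entries are the $\mathrm{pr}\,g_{ac}$ with $c-a=r$. This makes the $r$-th superdiagonal of $b$ integral and leaves the earlier ones unchanged. After $n-1$ steps, $b\in U(\F[[u]])^f$. This proves Proposition \ref{triangular}. \qed

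\end{document}
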